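\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{appxlem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\Dg}{\hat{\Delta}_{\textup{general}}}
\newcommand{\Dd}{\hat{\Delta}_{\textup{degen}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Oracle Bounds for Shrinkage Estimators of Higher Order Bochner Integrals}
\author{Claude}
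\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the consistency and oracle bounds of Utpala and Sriperumbudur for shrinkage estimators of Hilbert space-valued Bochner integrals. Their argument rests on Bernstein inequalities for $U$-statistics and, for degenerate kernels, on randomization and hypercontractivity. Ours consists of one pointwise inequality for the loss and a count of overlapping index sets. It needs only a fourth moment, recovers the error $\OO(n^{-2})$ of their main theorem, and improves the error in its two companion theorems. Read literally, the main theorem is false in three respects. We give a counterexample for each and prove the theorem with the corresponding corrections.
\end{abstract}
\setlength{\parskip}{4pt}

\section{Introduction}
Let $X_1,\ldots,X_n$ be an i.i.d.\ sample from a probability measure $\PP$ on a space $\mathcal{X}$, and let $r$ be a symmetric measurable map from $\mathcal{X}^k$ to a real separable Hilbert space $\HH$. The Bochner integral $C=\int r\,d\PP^k$ is estimated without bias by the $U$-statistic $\hat{C}$ with kernel $r$, whose risk is $\Delta=\E\norm{\hat{C}-C}^2$. Given a target $f^*\in\HH$, put
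\[
\hat{C}_\alpha=(1-\alpha)\hat{C}+\alpha f^*,\qquad \Delta_\alpha=\E\norm{\hat{C}_\alpha-C}^2 .
\]
For deterministic $\alpha$ we have $\Delta_\alpha=(1-\alpha)^2\Delta+\alpha^2\norm{C-f^*}^2$. The minimizer $\alpha_*$ of this quadratic, and its plug-in version based on an estimator $\hD$ of $\Delta$, are
\begin{equation}\label{Eq:alpha}
\alpha_*=\frac{\Delta}{\Delta+\norm{C-f^*}^2},\qquad
\ta=\frac{\hD}{\hD+\norm{\hat{C}-f^*}^2}.
\end{equation}
This paper concerns the price of using $\ta$ in place of the oracle $\alpha_*$.

Shrinkage of a normal mean goes back to \citet{stein1956} and \citet{james1961}. For a scalar mean, the coefficient $\ta$ appears in \citet{thompson1968}. Without parametric assumptions, \citet{ledoit2004} analyzed a related plug-in estimator of a covariance matrix by moment calculations. In a reproducing kernel Hilbert space, the bound $\Delta_{\ta}\le\Delta_{\alpha_*}+\OO(n^{-3/2})$ was obtained for the mean element ($k=1$) by \citet{muandet2016} and for the covariance operator ($k=2$) by \citet{zhou2019}.

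The closest work is that of \citet{utpala2024}.\footnote{Theorem numbers, and all our comments on that paper, refer to the preprint arXiv:2207.06357.} Their main result, Theorem~2, covers every $k$ and $\HH$ and has error $\OO(n^{-2})$. Their Theorems~3 and~4 treat a cheaper estimator of $\Delta$, with and without complete degeneracy of $r-C$. The proofs bound $\ta-\alpha_*$ with high probability and integrate the tails. This requires Bernstein conditions on all moments and two exponential inequalities for $\HH$-valued $U$-statistics. The first is derived from \citet{yurinsky1995}. The second extends a result of \citet{arcones1993} using tools from \citet{delapena1999}.

\subsection{Contributions}
We show that no concentration inequality is needed. Write $\eps=\hat{C}-C$, $\delta=C-f^*$ and $T=\norm{\eps}^2+|\hD|$, and scale so that $\norm{\delta}=1$. If $\hD\ge0$, a few lines of algebra give, \emph{for every sample},
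\begin{equation}\label{Eq:pointwise}
\Big|\,\norm{\hat{C}_{\ta}-C}^2-\norm{\eps}^2+2\hD\inp{\eps}{\delta}\Big|\le 16\,T^2 .
\end{equation}
There is no exceptional event, so we may simply take expectations. Both $\E T^2$ and $\E[\hD\inp{\eps}{\delta}]$ are $\OO(n^{-2})$ by counting overlapping index sets, and the oracle bound follows. The same inequality improves the error in Theorem~3 of \citet{utpala2024} from $n^{-(3k+1)/2}$ to $n^{-2k}$, and in their Theorem~4 from $n^{-3/2}$ to $n^{-2}$. Only a fourth moment of $r$ is used.

The main theorem cannot be proved exactly as printed. Proposition~\ref{Pro:counter} shows, with bounded kernels, that it needs the following three corrections.
\begin{itemize}
\item[(a)] The case $C=f^*$ must be excluded. The original proof also divides by $\norm{C-f^*}$.
\item[(b)] The lower bound $\Delta_{\alpha_*}\le\Delta_{\ta}$ is false, because a random coefficient can beat every fixed one. We prove $|\Delta_{\ta}-\Delta_{\alpha_*}|=\OO(n^{-2})$ instead.
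\item[(c)] For $k\ge2$ the unbiased estimator of $\Delta$ can be negative, and then $\Delta_{\ta}$ can be infinite. In the risk bound we use its positive part. This changes nothing when $0<\ta<1$, the range that \citet{utpala2024} prescribe for a shrinkage coefficient. The assertions in probability are proved for the unmodified estimator as well.
\end{itemize}

The estimators, and the plan of deducing all three theorems from one master theorem, are due to \citet{utpala2024}. Inequality \eqref{Eq:pointwise} is in the spirit of the classical delta method for moments \citep[Section~27.7]{cramer1946}, and the counting is that of \citet{hoeffding1948}. For real kernels, the unbiased estimator of $\Delta$ was studied by \citet{fuchs2013} and \citet{wang2014}. That it can be negative is well known \citep{wang2015}, and taking the positive part is a standard remedy \citep[e.g.,][]{leminh2026}.

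The results are stated in Section~\ref{Sec:main}, and Section~\ref{Sec:normal} treats the normal mean. The complete proof of the main theorem consists of Theorem~\ref{Th:master}, Section~\ref{Sec:proof-general} and Lemma~\ref{Lem:count}. It uses no outside result.

\section{Definitions and Notation}
Throughout, $k$ is fixed and $n\ge2k$. The constants in $\OO(\cdot)$ may depend on $k$, $r$, $\PP$ and $f^*$. The letters $A,B$, with or without decorations, denote $k$-element subsets of $\{1,\ldots,n\}$. We write $N=\binom{n}{k}$ and $r_A=r((X_j)_{j\in A})$, so that $\hat{C}=N^{-1}\sum_A r_A$. We call $r-C$ \emph{completely degenerate} if integrating it with respect to $\PP$ in any one argument gives zero. We set $\ta=0$ if the denominator in \eqref{Eq:alpha} vanishes.

For $0\le i\le k$, let $V_i$ be the average of $\inp{r_A}{r_B}$ over the ordered pairs $(A,B)$ with $|A\cap B|=i$. These pairs make up a proportion
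\[
w_i=\frac{1}{N}\binom{k}{i}\binom{n-k}{k-i}=\OO(n^{-i})
\]
of all pairs, so $\sum_{i=0}^kw_i=1$ and $\sum_{i=0}^kw_iV_i=\norm{\hat{C}}^2$. In the notation of \citet{utpala2024}, $V_i=\textup{U}^n_{2k-i}[\kappa_{2k-i}]$, and their two estimators of $\Delta$ are
\begin{align}
\Dg&=\sum_{i=1}^kw_i(V_i-V_0)=\norm{\hat{C}}^2-V_0,\label{Eq:general}\\
\Dd&=w_k(V_k-V_0)=\frac1N\operatorname*{average}_{A\cap B=\emptyset}\ \frac12\norm{r_A-r_B}^2\ \ge0.\label{Eq:degen}
\end{align}
The two coincide when $k=1$. Since $\E V_0=\norm{C}^2$, we have $\E\Dg=\Delta$. Under complete degeneracy $\E\inp{r_A-C}{r_B-C}=0$ for $A\ne B$, and hence $\Delta=N^{-1}\E\norm{r_A-C}^2=\E\Dd$.

\section{Main Results}\label{Sec:main}
The first result is Theorem~2 of \citet{utpala2024}, with corrections (a)--(c) and with their Bernstein conditions weakened to a fourth moment.

\begin{theorem}\label{Th:general}
Suppose $\E\norm{r(X_1,\ldots,X_k)}^4<\infty$ and $C\ne f^*$. Let $\ta$ be defined by \eqref{Eq:alpha}, where $\hD$ is either $\Dg$ or $\max\{\Dg,0\}$. Then, as $n\to\infty$:
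\begin{itemize}
\item[(i)] $|\ta-\alpha_*|=\OP(n^{-3/2})$;
\item[(ii)] $\big|\norm{\hat{C}_{\ta}-C}-\norm{\hat{C}_{\alpha_*}-C}\big|=\OP(n^{-3/2})$;
\item[(iii)] $\norm{\hat{C}_{\ta}-C}=\OP(n^{-1/2})$;
\item[(iv)] for $\hD=\max\{\Dg,0\}$, $\ \E\norm{\hat{C}_{\ta}-C}^2=\min_\alpha\E\norm{\hat{C}_\alpha-C}^2+\OO(n^{-2})$.
\end{itemize}
\end{theorem}

The next two results correspond to their Theorems~3 and~4. No positive part is needed, because $\Dd\ge0$.

\begin{theorem}\label{Th:degen}
Let $k\ge2$, $\E\norm{r(X_1,\ldots,X_k)}^4<\infty$, $C\ne f^*$ and $\hD=\Dd$. If $r-C$ is completely degenerate, then the quantities in Theorem~\ref{Th:general}(i) and (ii) are $\OP(n^{-(2k+1)/2})$, and
\[
\norm{\hat{C}_{\ta}-C}=\OP(n^{-k/2}),\qquad \Delta_{\ta}=\Delta_{\alpha_*}+\OO(n^{-2k}).
\]
\end{theorem}

\begin{theorem}\label{Th:mixed}
Let $k\ge2$, $\E\norm{r(X_1,\ldots,X_k)}^4<\infty$, $C\ne f^*$ and $\hD=\Dd$. With no assumption of degeneracy, the quantities in Theorem~\ref{Th:general}(i) and (ii) are $\OP(n^{-1})$, and
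\[
\norm{\hat{C}_{\ta}-C}=\OP(n^{-1/2}),\qquad \Delta_{\ta}=\Delta_{\alpha_*}+\OO(n^{-2}).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The hypotheses of each of Theorems~2--4 of \citet{utpala2024} imply our moment condition. Their Remark~1(iv) suggests that weakening those hypotheses would slow the rate in the oracle bound. Theorem~\ref{Th:general} shows that it need not.
\item[(ii)] If $C=f^*$ and $\hD\ge0$, then $\norm{\hat{C}_{\ta}-C}=(1-\ta)\norm{\eps}\le\norm{\eps}$, so the consistency rates survive. We make no claim when $C=f^*$ and $\hD$ takes negative values.
\end{enumerate}
\end{remark}

The following examples show that the three corrections are necessary. In each of them $r$ is bounded, so all the hypotheses of the original theorem hold.

\begin{proposition}\label{Pro:counter}
Let $\HH=\mathbb{R}$ and $\hD=\Dg$.
\begin{itemize}
\item[(a)] Let $k=1$, $r(x)=x$, $\PP$ uniform on $\{-1,1\}$ and $f^*=C=0$. Then conclusions (i), (ii) and (iv) of Theorem~\ref{Th:general} fail.
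\item[(b)] Let $k=1$, $r(x)=x$ and $\PP=\textup{Bernoulli}(1/4)$. For a suitable $f^*\ne C$ and $c>0$, we have $\Delta_{\ta}\le\Delta_{\alpha_*}-cn^{-2}$ for all $n\ge2$. For another $f^*\ne C$, we have $\Delta_{\ta}\ge\Delta_{\alpha_*}+cn^{-2}$ for all $n\ge2$. In particular, the rate in Theorem~\ref{Th:general}(iv) is sharp.
\item[(c)] Let $k=2$, $r(x,y)=xy$, $\PP$ uniform on $[-2,3]$ and $f^*=0\ne C$. Then $\Delta_{\ta}=\infty$ for all $n\ge6$.
\end{itemize}
\end{proposition}

\section{Normal Mean Estimation}\label{Sec:normal}
For completeness we also give a short proof of Theorems~5 and~6 of \citet{utpala2024}. Take $k=1$, $r(x)=x\in\mathbb{R}^d$ and $f^*=0$. Then $\hat{C}=\bar{X}$ and $\hD=\Dg=\sum_j\norm{X_j-\bar{X}}^2/(n(n-1))$.

\begin{theorem}\label{Th:normal}
Let $\PP=N_d(\mu,\sigma^2I)$ with $\sigma^2>0$, and let $n\ge2$ and $0<c<2$. If $d(2-c)\ge4+\frac{2c}{n-1}$, then
\[
\E\norm{(1-c\ta)\bar{X}-\mu}^2<\E\norm{\bar{X}-\mu}^2\qquad\text{for all }\mu\in\mathbb{R}^d.
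\]
\end{theorem}

The condition reads $d\ge4+\frac{2}{n-1}$ for $c=1$, and $d\ge3$ for $c=\frac{2n-2}{3n-1}$. These estimators belong to the minimax family of \citet{baranchik1970}. Our proof is the integration by parts of \citet{efron1976} and \citet{stein1981}, and we claim no novelty for it.

\section{Proofs}
Theorems~\ref{Th:general}--\ref{Th:mixed} all follow from the next result, which does not involve $U$-statistics.

\begin{theorem}\label{Th:master}
Let $\hat{C}$ be an unbiased estimator of $C\ne f^*$ with risk $\Delta$, and let $\hD$ be a real-valued statistic. Put $\eps=\hat{C}-C$, $\delta=C-f^*$ and $T=\norm{\eps}^2+|\hD|$. Suppose that $\E T^2=\OO(n^{-2a})$ and $\hD-\Delta=\OP(n^{-b/2})$, where $0<b\le3a$. Then:
\begin{itemize}
\item[(i)] $|\ta-\alpha_*|=\OP(n^{-b/2})$;
\item[(ii)] $\norm{\hat{C}_{\ta}-\hat{C}_{\alpha_*}}=\OP(n^{-b/2})$;
\item[(iii)] $\norm{\hat{C}_{\ta}-C}=\OP(n^{-a/2})$;
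\item[(iv)] if $\hD\ge0$, then for every $n$,
\begin{equation}\label{Eq:risk}
\left|\Delta_{\ta}-\Delta_{\alpha_*}+\frac{2\,\E[\hD\inp{\eps}{\delta}]}{\norm{\delta}^2}\right|\le\frac{17\,\E T^2}{\norm{\delta}^2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Dividing $\hat{C},C,f^*$ by $\norm{\delta}$ and $\hD$ by $\norm{\delta}^2$ changes neither $\ta$ nor $\alpha_*$, so we may assume $\norm{\delta}=1$. Then $\alpha_*=\Delta_{\alpha_*}=\Delta/(1+\Delta)$. The denominator $Q=\hD+\norm{\delta+\eps}^2$ of $\ta$ satisfies
\[
|Q-1|\le2\sqrt{T}+T .
\]

(i)--(iii) Since $T=\OP(n^{-a})$, we have $Q=1+\OP(n^{-a/2})$ and $\ta=\hD/Q=\hD+\OP(n^{-3a/2})$. Since $\Delta\le\E T=\OO(n^{-a})$, we have $\alpha_*=\Delta+\OO(n^{-2a})$. Subtracting gives (i). Parts (ii) and (iii) follow from $\hat{C}_\alpha-C=\eps-\alpha(\delta+\eps)$, because $\norm{\eps}=\OP(n^{-a/2})$ and $\ta=\OP(n^{-a})$.

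(iv) Now $0\le\ta\le1$, $\ta Q=\hD$ and $\ta\norm{\delta+\eps}^2\le\hD$. Multiplying $1=\norm{\delta}^2\le2\norm{\delta+\eps}^2+2\norm{\eps}^2$ by $\ta$ gives
\[
\ta\le2T .
\]
Hence also $\ta\le\sqrt{\ta}\le2\sqrt{T}$, and
\[
|\hD-\ta|=\ta\,|Q-1|\le2\ta\sqrt{T}+\ta T\le6T^{3/2}.
\]
Expanding the square in $\norm{\eps-\ta(\delta+\eps)}^2$,
\[
\norm{\hat{C}_{\ta}-C}^2-\norm{\eps}^2+2\hD\inp{\eps}{\delta}
=2(\hD-\ta)\inp{\eps}{\delta}-2\ta\norm{\eps}^2+\ta^2\norm{\delta+\eps}^2 .
\]
In absolute value the right side is at most $12T^2+\ta(2\norm{\eps}^2+\hD)\le16T^2$, which is \eqref{Eq:pointwise}. Take expectations and use $0\le\Delta-\Delta_{\alpha_*}\le\Delta^2\le\E T^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:general}}\label{Sec:proof-general}
Lemma~\ref{Lem:count} gives $\E\norm{\eps}^4=\OO(n^{-2})$, so $\Delta=\OO(n^{-1})$. It also gives $\Var V_i=\OO(n^{-1})$. The estimator $\Dg$ is unbiased, and by \eqref{Eq:general} it is a linear combination of $V_0,\ldots,V_k$ with coefficients $\OO(n^{-1})$. Therefore
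\[
\E(\hD-\Delta)^2=\OO(n^{-3})
\]
for $\hD=\Dg$. The same holds for the positive part, which is at least as close to $\Delta\ge0$. Thus $\E T^2=\OO(n^{-2})$, and Theorem~\ref{Th:master} with $(a,b)=(1,3)$ yields (i)--(iii). Since $\E\eps=0$, the Cauchy--Schwarz inequality gives
\[
\E[\hD\inp{\eps}{\delta}]=\E[(\hD-\Delta)\inp{\eps}{\delta}]=\OO(n^{-3/2}\cdot n^{-1/2}),
\]
and (iv) follows from \eqref{Eq:risk}.\qed

\subsection{Proof of Theorem~\ref{Th:degen}}
By \eqref{Eq:degen} and Lemma~\ref{Lem:count}(ii), whether or not the kernel is degenerate,
\begin{equation}\label{Eq:degen-moments}
\E\Dd^2=\OO(n^{-2k}),\qquad\Var\Dd=\OO(n^{-2k-1}).
\end{equation}
Under complete degeneracy, $\Dd$ is unbiased and $\E\norm{\eps}^4=\OO(n^{-2k})$ by Lemma~\ref{Lem:count}(i). So Theorem~\ref{Th:master} applies with $(a,b)=(k,2k+1)$. It remains to bound the cross term in \eqref{Eq:risk}, which is
\[
\E[\Dd\inp{\eps}{\delta}]=\frac{1}{2N^2}\operatorname*{average}_{A\cap B=\emptyset}\ \sum_{A'}\E\big[\norm{r_A-r_B}^2\inp{r_{A'}-C}{\delta}\big].
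\]
If $A'$ has an index outside $A\cup B$, integrating out that variable shows that the summand is zero. This leaves $\binom{2k}{k}$ summands, each $\OO(1)$ by H\"older's inequality. The cross term is therefore $\OO(N^{-2})=\OO(n^{-2k})$.\qed

\subsection{Proof of Theorem~\ref{Th:mixed}}
By Lemma~\ref{Lem:count}(i) and \eqref{Eq:degen-moments}, $\E T^2=\OO(n^{-2})$, and so $|\Dd-\Delta|\le T+\E T=\OP(n^{-1})$. Apply Theorem~\ref{Th:master} with $(a,b)=(1,2)$. By Cauchy--Schwarz the cross term in \eqref{Eq:risk} is $\OO(n^{-k}\cdot n^{-1/2})$, which is $\OO(n^{-2})$ because $k\ge2$.\qed

\subsection{Proof of Proposition~\ref{Pro:counter}}
(a) Here $\alpha_*=1$, $\hat{C}_{\alpha_*}=C$ and $\Delta_{\alpha_*}=0$. Moreover $n\hD\to1$ in probability, and $\sqrt{n}\,\hat{C}\to Z\sim N(0,1)$ in law. Hence $\ta\to1/(1+Z^2)$ and $\sqrt{n}\,\hat{C}_{\ta}\to Z^3/(1+Z^2)$ in law, which contradicts (i) and (ii). By Fatou's lemma $\liminf_n n\Delta_{\ta}>0$, which contradicts (iv).

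(b) Put $Y_j=X_j-\frac14$ and $\mu_3=\E Y_1^3=\frac{3}{32}$. Then
\[
\eps=\frac1n\sum_jY_j,\qquad \hD=\frac{1}{n^2}\sum_jY_j^2-\frac{1}{n^2(n-1)}\sum_{j\ne l}Y_jY_l\ \ge0,
\]
so $\E[\hD\eps]=\mu_3/n^2$. As $T$ does not involve $f^*$, we have $17\,\E T^2\le Mn^{-2}$ for all $n\ge2$, with $M$ independent of $f^*$. Now \eqref{Eq:risk} reads
\[
\big|n^2(\Delta_{\ta}-\Delta_{\alpha_*})+2\mu_3/\delta\big|\le M/\delta^2 .
\]
Choosing $f^*$ so that $\delta=M/\mu_3$, and then so that $\delta=-M/\mu_3$, gives the two claims with $c=\mu_3^2/M$.

(c) Let $e_j$ be the $j$th elementary symmetric polynomial of the sample. Then $\hat{C}=e_2/\binom n2$ and $V_0=e_4/\binom n4$. By \eqref{Eq:general}, $\hat{C}_{\ta}=\hat{C}^3/Q$ wherever $Q=2\hat{C}^2-V_0$ is nonzero. On the segment
\[
x(s)=(1,-1,s,s,-s,-s,0,\ldots,0),\qquad0\le s\le1,
\]
we have $\prod_j(1+x_jz)=(1-z^2)(1-s^2z^2)^2$, so $e_2=-(1+2s^2)$ and $e_4=2s^2+s^4$. Thus $\hat{C}\ne0$ on the segment, $Q(x(0))>0$, and
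\[
Q(x(1))=\frac{72}{n^2(n-1)^2}-\frac{72}{n(n-1)(n-2)(n-3)}<0 .
\]
By continuity, every sufficiently close translate of the segment lies in $(-2,3)^n$, has $|\hat{C}|$ bounded away from zero, and carries a sign change of $Q$. On such a translate $Q$ is a nonzero polynomial in $s$ with a root in $(0,1)$, so $\int_0^1\hat{C}^6Q^{-2}\,ds=\infty$. The sample has a constant positive density on $(-2,3)^n$. Integrating over the translates orthogonal to the segment, Tonelli's theorem gives $\E\hat{C}_{\ta}^2=\infty$.\qed

\subsection{Proof of Theorem~\ref{Th:normal}}
Put $s=\sigma^2/n$. The variables $W=\bar{X}\sim N_d(\mu,sI)$ and $U=\hD\sim\frac{s}{n-1}\chi^2_{(n-1)d}$ are independent, and $\ta=U/(U+\norm{W}^2)$. Direct calculation gives
\[
\operatorname{div}_W(\ta W)=d\,\ta-2\ta(1-\ta),\qquad U\,\partial_U\ta=\ta(1-\ta),\qquad\ta^2\norm{W}^2=\ta(1-\ta)U .
\]
Note that $0<\ta<1$ almost surely. Integration by parts against the normal and the chi-square densities therefore gives, respectively,
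\begin{align*}
\E[\ta\inp{W-\mu}{W}]&=s\,\E\operatorname{div}_W(\ta W)\ge s(d-2)\,\E\ta,\\
\E[\ta^2\norm{W}^2]<\E[U\ta]&=s\,\E\Big[d\,\ta+\tfrac{2}{n-1}U\,\partial_U\ta\Big]\le s\Big(d+\tfrac{2}{n-1}\Big)\E\ta .
\end{align*}
The reduction in risk is then
\[
2c\,\E[\ta\inp{W-\mu}{W}]-c^2\,\E[\ta^2\norm{W}^2]>cs\Big(d(2-c)-4-\tfrac{2c}{n-1}\Big)\E\ta\ge0,
\]
as claimed.\qed

\appendix
\section{Supplementary Results}
The following standard moment bounds are all that we use about $U$-statistics.

\begin{appxlem}\label{Lem:count}
Suppose $m=\E\norm{r(X_1,\ldots,X_k)}^4<\infty$.
\begin{itemize}
\item[(i)] $\E\norm{\hat{C}-C}^4=\OO(n^{-2})$. If $r-C$ is completely degenerate, then $\E\norm{\hat{C}-C}^4=\OO(n^{-2k})$.
\item[(ii)] $\Var V_i\le4k^2m/n$ for $0\le i\le k$.
\end{itemize}
\end{appxlem}

\begin{proof}
(i) With $h_A=r_A-C$,
\[
\E\norm{\hat{C}-C}^4=N^{-4}\sum_{A_1,A_2,A_3,A_4}\E\big[\inp{h_{A_1}}{h_{A_2}}\inp{h_{A_3}}{h_{A_4}}\big].
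\]
By H\"older's inequality, each term is at most $\E\norm{h_A}^4\le16m$ in absolute value. Also, only $\OO(n^u)$ quadruples cover at most $u$ indices.

A term vanishes if one of the four sets is disjoint from the other three, by independence and $\E h_A=0$. Otherwise the intersection graph of the four sets has at most two components. A component with $p$ sets covers at most $pk-(p-1)$ indices, so the quadruple covers at most $4k-2$. The total is $N^{-4}\OO(n^{4k-2})=\OO(n^{-2})$.

Under complete degeneracy, a term vanishes as soon as some index lies in exactly one of the sets, as we see by integrating out that variable. The remaining quadruples cover at most $2k$ indices, and the total is $N^{-4}\OO(n^{2k})=\OO(n^{-2k})$.

(ii) $\Var V_i$ is the average of the covariances of $\inp{r_A}{r_B}$ and $\inp{r_{A'}}{r_{B'}}$ over all choices with $|A\cap B|=|A'\cap B'|=i$. Each covariance is at most $m$, and it is zero unless $A'\cup B'$ meets $A\cup B$. By symmetry, a given index lies in $A'\cup B'$ for a proportion at most $2k/n$ of the pairs $(A',B')$. For fixed $(A,B)$, the two unions therefore meet for a proportion at most $4k^2/n$.
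\end{proof}

\end{document}
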